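\documentclass[final]{siamltex}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\bs}{\bar\sigma}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dv}{div}

\title{Optimal convergence analysis of the upwind discontinuous Galerkin method on uniformly refined meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For scalar transport equations, the upwind discontinuous Galerkin (DG) method of degree $k$ converges in $L^2$ with order $k+1/2$ on general meshes, whereas order $k+1$ is routinely observed when a coarse mesh is refined uniformly. We prove the observed order in two steps. First, we establish a supercloseness result between the DG solution and a corrected projection of the exact solution. Then we deduce an $\mathcal{O}(h^{k+1})$ error estimate for every dimension, every $k\ge0$, every coarse simplicial mesh, and every real analytic velocity. The velocity may depend on time, vanish, or be tangent to the faces of the mesh. For velocities of class $C^r$ we obtain order $k+1-1/r$. The result extends to steady problems and, for $k>d/2$ in dimension $d$, to smooth solutions of nonlinear conservation laws with sonic points.
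\end{abstract}

\section{Introduction}
The upwind DG method was introduced by Reed and Hill \cite{RH} and has become a standard tool for hyperbolic equations. Lesaint and Raviart \cite{LR} proved $L^2$ convergence of order $k$ on triangles, and of order $k+1$ for tensor product elements on rectangles. Johnson and Pitk\"aranta \cite{JP} obtained order $k+1/2$ on general meshes; see \cite{ZS} for smooth solutions of nonlinear conservation laws. Peterson \cite{Pe} and Richter \cite{Ri2} designed meshes on which half an order is indeed lost. In an ordinary convergence test, however, one refines a coarse mesh uniformly and sees order $k+1$.

Several results explain parts of this gap. Richter \cite{Ri1} proved order $k+1$ for a planar model problem on semiuniform triangulations whose edges stay away from the characteristic direction. Cockburn, Dong, and Guzm\'an \cite{CDG} proved it for constant velocity on simplicial meshes adapted to the flow, in which every element has a single outflow face. Variable velocities were treated under a related flow condition in \cite{CDGQ}. For $k=0$ and constant velocity, Bouche, Ghidaglia, and Pascal \cite{BGP} obtained first order on uniformly refined planar triangulations. Bakhvalov and Surnachev \cite{BS} analyzed periodic schemes with constant coefficients. Liu, Shu, and Zhang \cite{LSZ} obtained order $k+1$ for $\mathbb{P}_k$ elements on uniform Cartesian meshes. Their results for variable coefficients and nonlinear equations require a low degree and velocity components that do not change sign. To our knowledge, none of these results covers even a rigid rotation on a uniform triangulation, where the velocity turns through the direction of every edge and vanishes at a point.

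A gain of half an order is familiar from the superconvergence theory of elliptic problems. For an immersed finite element method, Guo, Yang, and Zhang \cite{GYZ} split the mesh into regular elements and interface elements. They use cancellation on the regular elements. On the interface elements they use only a maximum-norm bound and the fact that there are few of them. This gives a supercloseness result of order $3/2$. We carry this idea over to transport problems, with the faces of the coarse mesh as interfaces.

Our goal is to prove order $k+1$ on uniformly refined meshes without any relation between the mesh and the flow (Theorem \ref{thm:main}). The proof rests on three observations:
1) inside a coarse element the mesh is periodic, so the leading consistency error can be cancelled by a corrector that solves a finite-dimensional cell problem;
2) the cell problem degenerates when the velocity becomes tangent to a face, but if it is posed as an ordinary differential equation along characteristics, then no part of its solution is forced more strongly than it is damped;
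3) only $\mathcal{O}(h^{1-d})$ elements touch the faces of the coarse mesh, and the error made there carries the normal velocity as a factor, which a weighted energy estimate controls.

Correctors are classical in homogenization \cite{BLP}. For upwind schemes, the geometric corrector of \cite{BGP}, the correction functions of \cite{CZZ}, and the constructions in \cite{BS,LSZ} are close relatives of ours. Projected weighted test functions go back to \cite{JNP,JP}, and our weight is a multiplier of Morawetz type. The main new ingredient is a uniform estimate for the degenerate, time-dependent cell problem (Lemma \ref{lem:ode}).

Section 2 describes the problem, the meshes, and the method. Section 3 contains the supercloseness result and the optimal error estimate. Section 4 treats steady and nonlinear problems, and Section 5 concludes.

\section{Preliminary}
In this section we fix the setting and prove a weighted stability estimate.

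\subsection{Transport problem}
Let $\Omega\subset\R^d$ be a bounded Lipschitz polytope, let $t_*>0$, and put $\Omega_*=\Omega\times(0,t_*)$. With $D=\partial_t+b\cdot\nabla$, we consider
\begin{equation}\label{eq:model}
Du+cu=f\ \text{ in }\Omega_*,\qquad u=g\ \text{ on }\partial\Omega\text{ where }b\cdot n<0,\qquad u(\cdot,0)=u_0 .
\end{equation}
Here $c\in L^\infty(\Omega_*)$. The velocity $b$ is defined in a neighborhood of $\overline{\Omega_*}$, where it is either real analytic or of class $C^r$ for an integer $r\ge1$. We fix $k\ge0$ and set
\begin{equation}\label{eq:eps}
\epsilon_h=h^{k+1}\ \text{ in the analytic case},\qquad \epsilon_h=h^{k+1-1/r}\ \text{ in the $C^r$ case}.
\end{equation}
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, $\|\cdot\|_A$ for the norm of $L^2(A)$, and $\|\cdot\|_{k+2,\infty}$ for the norm of $W^{k+2,\infty}(\Omega_*)$. Also $s_\pm=\max(\pm s,0)$. Constants $C$ may depend on $b$, $c$, $k$, $t_*$, and the family of meshes, but not on $h\in(0,1]$ or $u$.

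We use one fact from real analytic geometry. The structure $\R_{\rm an}$, generated by polynomials and by analytic functions restricted to closed boxes, is o-minimal \cite{DM}. In particular:
\begin{itemize}
\item[(F)] If a subset of $\R\times\R^p$ is definable in $\R_{\rm an}$, then its fibers in $\R$ consist of a uniformly bounded number of points and intervals.
\end{itemize}

\subsection{Piecewise periodic meshes}
A \emph{periodic partition} is a face-to-face partition $\mathcal P$ of $\R^d$ into convex polytopes, called cells, which is invariant under a lattice $\mathcal L$ of full rank and has finitely many cells modulo $\mathcal L$.

\begin{definition}\label{def:mesh}
A family of meshes $\mathcal T_h$ of $\Omega$ is \emph{piecewise periodic} if there are a fixed partition of $\Omega$ into finitely many polytopes $M$, called macro elements, and a fixed finite list of periodic partitions with the following property. For every $h$, each $M$ is a union of elements of $\mathcal T_h$, and these elements are cells of $x_M+h\mathcal P_M$ for some $x_M\in\R^d$ and some $\mathcal P_M$ from the list.
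\end{definition}

\begin{remark}
Uniform refinement of an arbitrary simplicial mesh is piecewise periodic. Indeed, Freudenthal's subdivision of a simplex into $h^{-d}$ simplices is part of an affine image of the Kuhn triangulation of $\R^d$, scaled by $h$ \cite{Bey}. For $d=2$ this is the usual refinement by edge midpoints. Uniform Cartesian meshes are also included. The meshes need not match across macro elements.
\end{remark}

From now on $\mathcal T_h$ is piecewise periodic. Its elements are scaled copies of finitely many polytopes, so the usual trace, inverse, and Poincar\'e inequalities hold.

\subsection{Upwind discontinuous Galerkin method}
Let $V_h$ be the space of piecewise polynomials of total degree at most $k$, and let $P_h$ be the $L^2$ projection onto $V_h$. On $\partial T$, let $n$ be the outer normal and $w^{\rm e}$ the exterior trace of $w$, with $w^{\rm e}=0$ on $\partial\Omega$. Define
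\begin{align}
a_h(w,v)&=\sum_{T\in\mathcal T_h}\Big(\int_T(b\cdot\nabla w+cw)v+\int_{\partial T}(b\cdot n)_-(w-w^{\rm e})v\Big)\label{eq:primal}\\
&=\sum_{T\in\mathcal T_h}\Big(\int_T w\big((c-\dv b)v-b\cdot\nabla v\big)+\int_{\partial T}(b\cdot n)_+w(v-v^{\rm e})\Big).\label{eq:dual}
\end{align}
The two expressions agree by integration by parts. The DG solution $u_h(t)\in V_h$ satisfies
\begin{equation}\label{eq:dg}
(\partial_tu_h,v)+a_h(u_h,v)=(f,v)+\int_{\partial\Omega}(b\cdot n)_-\,gv,\qquad\forall v\in V_h .
\end{equation}
A smooth solution of \eqref{eq:model} satisfies the same equation.

Let $\mathcal E_h$ be the union of the element boundaries, and let $[v]$ be the jump across $\mathcal E_h$, with $[v]=v$ on $\partial\Omega$. Put
\[
|v|_b^2=\int_{\mathcal E_h}|b\cdot n|[v]^2,\qquad \|v\|_\partial^2=\sum_T\|v\|_{\partial T}^2 .
\]
For a Lipschitz function $\omega$, integration by parts gives
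\begin{equation}\label{eq:energy}
a_h(v,\omega v)=\int_\Omega\big(c\omega-\tfrac12\dv(\omega b)\big)v^2+\frac12\int_{\mathcal E_h}\omega|b\cdot n|[v]^2 .
\end{equation}
If $\zeta$ is piecewise $H^1$, $P_h\zeta=0$, and $v\in V_h$, then
\begin{equation}\label{eq:orth}
|a_h(\zeta,v)|+|a_h(v,\zeta)|\le C\big(\|\zeta\|\,\|v\|+\|\zeta\|_\partial|v|_b\big).
\end{equation}
To see this, use \eqref{eq:dual} for the first term and \eqref{eq:primal} for the second. In $\int_T\zeta\, b\cdot\nabla v$ one may subtract a constant vector from $b$, and the inverse inequality then applies.

Let $\Sigma_i=\{\phi_i=0\}$ be the finitely many hyperplanes that contain facets of macro elements. Here $\phi_i$ is affine with unit gradient $\nu_i$. Put $b_i=b\cdot\nu_i=D\phi_i$. For $\ell=\lambda h$ with $\lambda\ge1$, define
\[
\omega=1+\sum_i\Big(\|b_i\|_{L^\infty}-b_i\tanh\frac{\phi_i}{\ell}\Big),\qquad
\mu=\frac1\ell\sum_ib_i^2\sech^2\frac{\phi_i}{\ell},
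\]
and the norms
\[
\|v\|_\omega=\|\omega^{1/2}v\|,\qquad \tn{v}^2=\|v\|^2+|v|_b^2+\|\mu^{1/2}v\|^2 .
\]

\begin{lemma}\label{lem:stab}
There is $\lambda\ge1$, independent of $h$, with the following property. If $\theta(t)\in V_h$ is Lipschitz in time and $v=P_h(\omega\theta)$, then $\tn{v}\le C\tn{\theta}$ and
\begin{equation}\label{eq:stab}
(\partial_t\theta,v)+a_h(\theta,v)\ge\frac12\frac{d}{dt}\|\theta\|_\omega^2+\frac14\tn{\theta}^2-C\|\theta\|^2 .
\end{equation}
\end{lemma}
\begin{proof}
In this proof $C$ is independent of $\lambda$. We have $1\le\omega\le C$ and $|D\omega+\mu|\le C$. On an element, $\sech(\phi_i/\ell)$ varies by a bounded factor and $b_i$ varies by $\mathcal O(h)$. Hence
\begin{equation}\label{eq:weights}
\max_T\mu\le C\big(1+\min_T\mu\big),\qquad h\max_T|\nabla\omega|^2\le C\big(1+\lambda^{-1}\min_T\mu\big).
\end{equation}
Let $\zeta=\omega\theta-v$. On $T$ we have $\zeta=(I-P_h)((\omega-\omega_T)\theta)$, where $\omega_T$ is the mean of $\omega$. Thus $\|\zeta\|_{\partial T}^2\le Ch\max_T|\nabla\omega|^2\|\theta\|_T^2$, and
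\[
\|\zeta\|\le C\|\theta\|,\qquad \|\zeta\|_\partial\le C\big(\|\theta\|+\lambda^{-1/2}\|\mu^{1/2}\theta\|\big).
\]
These bounds and \eqref{eq:weights} give $\tn{v}\le C\tn{\theta}$.

The left side of \eqref{eq:stab} equals $(\partial_t\theta,\omega\theta)+a_h(\theta,\omega\theta)-a_h(\theta,\zeta)$. By \eqref{eq:energy} and \eqref{eq:orth}, it is at least
\[
\frac12\frac{d}{dt}\|\theta\|_\omega^2+\frac12\|\mu^{1/2}\theta\|^2+\frac12|\theta|_b^2-C\|\theta\|^2-C|\theta|_b\big(\|\theta\|+\lambda^{-1/2}\|\mu^{1/2}\theta\|\big).
\]
Young's inequality gives \eqref{eq:stab} for large $\lambda$.
\end{proof}

We fix this $\lambda$ for the rest of the paper.

\section{Convergence Analysis}
We first study the cell problem and use it to correct the $L^2$ projection. We then show that the DG solution is superclose to the corrected projection and deduce the optimal error estimate.

\subsection{Cell problem}
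Fix a periodic partition $\mathcal P$ with lattice $\mathcal L$. Let $\V$ and $\V^+$ be the spaces of $\mathcal L$-periodic piecewise polynomials on $\mathcal P$ of degree at most $k$ and $k+1$, respectively. Their variable is denoted by $y$. We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the inner product and norm of $L^2(\R^d/\mathcal L)$. For $\beta\in\R^d$, define $B_\beta:\V^+\to\V$ by
\begin{equation}\label{eq:B}
\langle B_\beta w,v\rangle=\sum_K\Big(\int_K(\beta\cdot\nabla_yw)v+\int_{\partial K}(\beta\cdot n)_-(w-w^{\rm e})v\Big),\qquad v\in\V .
\end{equation}
Sums over cells $K$, and over facets $e$ below, are taken modulo $\mathcal L$. As in \eqref{eq:dual} and \eqref{eq:energy}, on $\V$ we have
\begin{equation}\label{eq:accretive}
B_\beta^*=B_{-\beta},\qquad \langle B_\beta v,v\rangle=\frac12\sum_e|\beta\cdot n_e|\,\|[v]\|_e^2\ge0 .
\end{equation}

Let $\pm n_1,\dots,\pm n_J$ be the unit normals of the facets. They span $\R^d$. Let $W_j\subset\V$ consist of the functions that are given by the same polynomial on both sides of each facet normal to $n_j$. Let $Q_j$ be the orthogonal projection of $\V$ onto $W_j^\perp$. Each $W_j$ is invariant under cellwise differentiation, and $\bigcap_jW_j$ is the space of constants.

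\begin{lemma}\label{lem:alg}
For $\beta,\gamma\in\R^d$, $w\in\V^+$, and $v\in\V$,
\begin{gather}
|\beta\cdot\nabla_yv|+\sum_e|\beta\cdot n_e|\,\|[v]\|_e+|B_\beta v|\le C\sum_j|\beta\cdot n_j|\,|Q_jv|,\label{eq:alg1}\\
|\langle(B_\beta-B_\gamma)w,v\rangle|\le C|w|\sum_j|(\beta-\gamma)\cdot n_j|\,|Q_jv|.\label{eq:alg2}
\end{gather}
\end{lemma}
\begin{proof}
Fix $\xi\ne0$, and suppose that $Q_jv=0$ whenever $\xi\cdot n_j\ne0$. Almost every line parallel to $\xi$ passes from cell to cell only through interiors of facets that are not parallel to $\xi$. On such a line $v$ is a single polynomial. Since $v$ is bounded, $\xi\cdot\nabla_yv=0$. Because $\V$ is finite-dimensional, it follows that for all $v\in\V$,
\[
|\xi\cdot\nabla_yv|\le C_\xi\sum_j|\xi\cdot n_j|\,|Q_jv| .
\]
The hyperplanes $n_j^\perp$ cut $\R^d$ into finitely many closed cones, each generated by finitely many vectors $\xi$. On such a cone, $\beta=\sum_\xi\beta_\xi\xi$ with $\beta_\xi\ge0$, and $|\beta\cdot n_j|=\sum_\xi\beta_\xi|\xi\cdot n_j|$. This bounds the first term in \eqref{eq:alg1}.

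If $e$ is normal to $n_j$, then $[v]=[Q_jv]$ on $e$, which bounds the second term. By \eqref{eq:B}, the third term is bounded by the first two. Finally, \eqref{eq:alg2} follows from \eqref{eq:alg1} and the form of \eqref{eq:B} analogous to \eqref{eq:dual}.
\end{proof}

Let $\beta:[0,\tau]\to\R^d$ be a continuous path, with $\tau\le1$. Denote by $Y=SF$ the solution in $\V$ of
\begin{equation}\label{eq:ode}
hY'+B_{\beta(t)}Y=F,\qquad Y(0)=0 .
\end{equation}
By \eqref{eq:accretive}, the homogeneous evolution is a contraction. Define
\[
N(t)=\Big(\sum_j\big(|\beta(t)\cdot n_j|+h\big)^2Q_j\Big)^{1/2}.
\]
Then $|Nv|$ is equivalent to $\sum_j(|\beta\cdot n_j|+h)|Q_jv|$. Moreover, for $\varrho\ge0$, one has $|\langle F,v\rangle|\le\varrho|Nv|$ for all $v$ if and only if $F=NG$ with $|G|\le\varrho$.

An \emph{analytic family} is an $\R^d$-valued function $\beta^0(t;p)$ that is real analytic near $[0,\tau_0]\times\mathcal A$, where $\tau_0\le1$ and $\mathcal A$ is a finite union of closed boxes.

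\begin{lemma}\label{lem:ode}
Fix an analytic family and a constant $C_0$. Let $\tau\le\tau_0$, and suppose that $|\beta-\beta^0(\cdot;p)|\le C_0h$ on $[0,\tau]$ for some $p\in\mathcal A$. Then
\begin{align}
\|S(NG)\|_{L^q(0,\tau)}&\le C\|G\|_{L^q(0,\tau)},\qquad q=2,\infty,\label{eq:ode1}\\
\|NSF\|_{L^\infty(0,\tau)}&\le C\|F\|_{L^\infty(0,\tau)},\label{eq:ode2}
\end{align}
where $C$ is independent of $h$, $\tau$, $p$, and $\beta$.
\end{lemma}
\begin{proof}
In Steps 1--4 we assume $\beta=\beta^0(\cdot;p)$ and write $s_j=\beta\cdot n_j$. Superscripts in parentheses denote time derivatives.

\emph{Step 1: damping rates.} The ring of germs of analytic functions is Noetherian. Hence, near each point $(t,p)$, some derivative of $s_j$ is an analytic linear combination of the lower ones. By differentiation, the same holds for all higher derivatives. Compactness then gives an $m$ such that
\begin{equation}\label{eq:type}
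|s_j^{(m+1)}|\le C\sum_{l=0}^m|s_j^{(l)}|\qquad\text{on }[0,\tau_0]\times\mathcal A,\quad 1\le j\le J .
\end{equation}
Define
\[
\sigma_j=\max\Big\{h,\ \max_{0\le l\le m}\big(h^l|s_j^{(l)}|\big)^{1/(l+1)}\Big\}.
\]
Then $|s_j|+h\le2\sigma_j$. By \eqref{eq:type} and $\sigma_j\ge h$,
\begin{equation}\label{eq:jets}
h^l|s_j^{(l)}|\le C\sigma_j^{l+1},\qquad 0\le l\le m+1 .
\end{equation}
Differentiating the active term of the maximum and using \eqref{eq:jets}, we find
\begin{equation}\label{eq:slow}
|(h/\sigma_j)'|\le C\quad\text{a.e.}
\end{equation}

We also claim that
\begin{equation}\label{eq:remez}
(t-t')\sigma_j(t)\le C\int_{t'}^t\sigma_j,\qquad t'<t .
\end{equation}
This is clear if $\sigma_j(t)=h$, and it follows from \eqref{eq:slow} if $(t-t')\sigma_j(t)\le h$. In the remaining case, rescale $[t',t]$ to the unit interval. This preserves \eqref{eq:type}. By Gronwall's lemma, the $C^{m+1}$ norm of a function satisfying \eqref{eq:type} is comparable to the size of its $m$-jet at any point. By the Arzel\`a--Ascoli theorem, it is therefore bounded by a multiple of the $L^1$ norm. Thus
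\[
(t-t')^{l+1}|s_j^{(l)}(t)|\le C\int_{t'}^t|s_j|,\qquad 0\le l\le m .
\]
Choose $l$ with $h^l|s_j^{(l)}(t)|=\sigma_j(t)^{l+1}$. Since $(t-t')\sigma_j(t)>h$, the left side is at least $(t-t')\sigma_j(t)$. This proves \eqref{eq:remez}.

\emph{Step 2: separation of scales.} In Steps 3 and 4 we shall choose, for each $\Lambda\ge1$, a large number $\Lambda'(\Lambda)>\Lambda$. Put $\Lambda_0=1$ and $\Lambda_{i+1}=\Lambda'(\Lambda_i^J)$. At a given time, arrange the $\sigma_j$ in decreasing order. The $J-1$ ratios of consecutive terms miss one of the $J$ intervals $(\Lambda_i,\Lambda_{i+1}]$, $0\le i<J$. Cut the list at the ratios that exceed this $\Lambda_{i+1}$. We obtain groups of indices $\mathcal S_1,\mathcal S_2,\dots$ such that, with $\bs_a=\max_{j\in\mathcal S_a}\sigma_j$, $\Lambda=\Lambda_i^J$, and $\Lambda'=\Lambda'(\Lambda)$,
\begin{equation}\label{eq:gap}
\bs_a\le\Lambda\sigma_j\quad(j\in\mathcal S_a),\qquad \bs_{a+1}\le\bs_a/\Lambda' .
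\end{equation}
The functions $\sigma_j$ are continuous in $t$ and definable in $\R_{\rm an}$ as functions of $(t,p,h)$. By (F), $[0,\tau]$ splits into at most $C$ closed intervals on each of which the order, the index $i$, and the groups can be kept fixed. We work on one such interval $[t_1,t_2]$.

Let $\W_0=\V$, and let $\W_a$ be the intersection of the $W_j$ with $j\in\mathcal S_1\cup\dots\cup\mathcal S_a$. Let $Z_a$ be the orthogonal complement of $\W_a$ in $\W_{a-1}$, and let $\Pi_a$ be the orthogonal projection onto $Z_a$. Then $\V$ is the orthogonal sum of the $Z_a$ and the constants. The constants are annihilated by $B_\beta$ and $B_\beta^*$.

For $v\in Z_a$ we have $\sum_j\sigma_j|Q_jv|\le J\bs_a|v|$. Hence \eqref{eq:accretive} and \eqref{eq:alg1} give
\begin{equation}\label{eq:blocks}
\|\Pi_aB_\beta\Pi_{a'}\|\le C\min(\bs_a,\bs_{a'}) .
\end{equation}
For any $v\in\V$, $|\Pi_av|\le\operatorname{dist}(v,\W_a)\le C\sum_{j\in\mathcal S_1\cup\dots\cup\mathcal S_a}|Q_jv|$. Together with \eqref{eq:gap}, this gives
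\begin{equation}\label{eq:equiv}
J^{-1}\sum_j\sigma_j|Q_jv|\le\sum_a\bs_a|\Pi_av|\le C\Lambda\sum_j\sigma_j|Q_jv| .
\end{equation}

\emph{Step 3: decay within a group.} Let $U_a(t,t')$ be the evolution operator of $hz'+\Pi_aB_\beta z=0$ on $Z_a$. It is a contraction. We claim that, if $\Lambda'$ is large enough in terms of $\Lambda$, then
\begin{equation}\label{eq:decay}
\|U_a(t,t')\|\le C_\Lambda\exp\Big(-\frac{1}{C_\Lambda h}\int_{t'}^t\bs_a\Big),\qquad t_1\le t'\le t\le t_2,
\end{equation}
with $C_\Lambda$ independent of $\Lambda'$.

Call $[t',t'+\delta h/\bs_a(t')]$ a \emph{step}. By \eqref{eq:slow}, we can fix $\delta>0$ so that every $\sigma_j$ with $j\in\mathcal S_{a'}$, $a'\ge a$, stays within a factor $2$ of its initial value during a step. Divide the time interval in \eqref{eq:decay} into consecutive steps and a remainder. On each of them the integral of $\bs_a/h$ is at most $2\delta$. At most $\Lambda/\delta$ steps start with $\bs_a\le\Lambda h$, because each of those has length at least $\delta/\Lambda$. It therefore suffices to show that, over every other step, $\|U_a\|$ is at most a number less than $1$ that depends only on $\Lambda$.

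Suppose not. Then there is a sequence of such steps, with $\Lambda$ fixed and $\Lambda'\to\infty$, along which these norms tend to $1$. We may assume that $a$ and the groups are fixed. Use the time $\hat t=(t-t')\bs_a(t')/h\in[0,\delta]$. Let $\gamma(\hat t)$ be the orthogonal projection of $\beta(t)/\bs_a(t')$ onto the span of the $n_j$ with $j\in\mathcal S_{a'}$, $a'\ge a$. By \eqref{eq:alg2}, this projection does not change $\Pi_aB\Pi_a$, so the equation becomes $z'+\Pi_aB_\gamma z=0$.

By \eqref{eq:jets}, the paths $\gamma$ are bounded in $C^{m+1}$. For $j\in\mathcal S_a$ we have $\sigma_j(t')>h$, so the $m$-jet of $\gamma\cdot n_j$ at $0$ has size at least $\Lambda^{-m-1}$. For $j$ in a later group, $|\gamma\cdot n_j|\le C/\Lambda'$. A subsequence therefore converges in $C^m$ to a path, again called $\gamma$, such that
\[
\gamma\cdot n_j\not\equiv0\quad(j\in\mathcal S_a),\qquad \gamma\cdot n_j\equiv0\quad(j\in\mathcal S_{a'},\ a'>a).
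\]
The limit equation has a solution $z(\hat t)\in Z_a$ with $|z|\equiv1$.

By \eqref{eq:accretive}, $[z]=0$ on each facet $e$ whenever $\gamma\cdot n_e\ne0$. Hence $B_\gamma z=\gamma\cdot\nabla_yz\in\W_{a-1}$. By \eqref{eq:alg2}, $B_\gamma z$ is also orthogonal to $\W_a$. Thus $B_\gamma z\in Z_a$, and $z'+\gamma\cdot\nabla_yz=0$ in every cell.

Let $e$ be a facet normal to $n_j$ with $j\in\mathcal S_a$, and let $\pi(\hat t,y)$ be the difference of the polynomials that represent $z$ on its two sides. Then $\pi(\hat t,y)=\pi(0,y-\int_0^{\hat t}\gamma)$. During a time interval on which $\gamma\cdot n_j\ne0$, the polynomial $\pi(\hat t,\cdot)$ vanishes on the hyperplane of $e$. So $\pi(0,\cdot)$ vanishes on infinitely many parallel hyperplanes, and $\pi=0$. Hence $z\in\W_a\cap Z_a=\{0\}$. This contradiction proves \eqref{eq:decay}.

\emph{Step 4: maximum-norm bounds.} Let $Y=SF$ and $Y_a=\Pi_aY$. Then
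\begin{equation}\label{eq:system}
hY_a'+\Pi_aB_\beta Y_a=\Pi_aF-\sum_{a'\ne a}\Pi_aB_\beta Y_{a'} .
\end{equation}
Suppose first that $F=NG$ with $|G|\le1$. Then $|\Pi_aF|\le C\bs_a$, and $Y$ is orthogonal to the constants. By \eqref{eq:decay},
\[
h^{-1}\int_{t_1}^t\|U_a(t,t')\|\,\bs_a(t')\,dt'\le C_\Lambda .
\]
Put $m_a=\max_{[t_1,t_2]}|Y_a|$. Duhamel's formula, \eqref{eq:blocks}, and \eqref{eq:gap} give
\[
m_a\le C_\Lambda\Big(|Y(t_1)|+1+\sum_{a'<a}m_{a'}+\frac1{\Lambda'}\sum_{a'>a}m_{a'}\Big).
\]
By induction on $a$, $\max_am_a\le C_\Lambda(|Y(t_1)|+1+\max_am_a/\Lambda')$. The last term is absorbed if $\Lambda'$ is large in terms of $\Lambda$. Passing through the boundedly many intervals of Step 2, we obtain \eqref{eq:ode1} for $q=\infty$.

Suppose next that $|F|\le1$. By \eqref{eq:decay} and \eqref{eq:remez},
\[
\|U_a(t,t')\|\le C_\Lambda\exp\big(-(t-t')\bs_a(t)/(C_\Lambda h)\big).
\]
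By \eqref{eq:slow}, $\bs_a(t)\le\bs_a(t_1)\big(1+C(t-t_1)\bs_a(t)/h\big)$. Consequently,
\[
\frac{\bs_a(t)}h\int_{t_1}^t\|U_a(t,t')\|\,dt'\le C_\Lambda,\qquad \bs_a(t)\|U_a(t,t_1)\|\le C_\Lambda\bs_a(t_1).
\]
For $\tilde m_a=\max_{[t_1,t_2]}\bs_a|Y_a|$, Duhamel's formula for \eqref{eq:system} now gives
\[
\tilde m_a\le C_\Lambda\Big(\bs_a(t_1)|Y_a(t_1)|+1+\sum_{a'>a}\tilde m_{a'}+\frac1{\Lambda'}\sum_{a'<a}\tilde m_{a'}\Big).
\]
Use descending induction on $a$ and absorb as before. This completes the choice of $\Lambda'(\Lambda)$. By \eqref{eq:equiv}, the maximum of $\sum_j\sigma_j|Q_jY|$ on $[t_1,t_2]$ is at most $C$ times one plus its value at $t_1$. Passing through the intervals of Step 2 proves \eqref{eq:ode2}.

\emph{Step 5: perturbation and interpolation.} Now let $|\beta-\beta^0|\le C_0h$. The seminorms $|Nv|$ for the two paths are equivalent, and $\|B_\beta-B_{\beta^0}\|\le Ch$. Let $Y$ and $Y^0$ solve \eqref{eq:ode} for $\beta$ and $\beta^0$, with the same $F$. Contractivity gives $|Y-Y^0|\le C\max|Y^0|$, which proves \eqref{eq:ode1} for $q=\infty$. Contractivity also gives $|Y|\le\|F\|_{L^\infty}/h$. Thus $Y$ solves the equation for $\beta^0$ with a right side bounded by $C\|F\|_{L^\infty}$, which proves \eqref{eq:ode2}.

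By \eqref{eq:accretive}, the adjoint $S^*$ becomes, after reversal of time, the solution operator for the path $-\beta(\tau-t)$. All of the above applies to this path, since \eqref{eq:type} and the number of intervals in Step 2 are unchanged. Hence $NS^*$ is bounded on $L^\infty$, and $SN$ is bounded on $L^1$. The Riesz--Thorin theorem gives \eqref{eq:ode1} for $q=2$.
\end{proof}

\subsection{Corrected projection}
Choose finite unions of closed boxes $\mathcal O_0$ and $\mathcal O_1$ such that $\overline\Omega\subset\operatorname{int}\mathcal O_0$, $\mathcal O_0\subset\operatorname{int}\mathcal O_1$, and $b$ is defined near $\mathcal O_1\times[0,t_*]$. Choose $\tau_0\le1$ so small that, within time $\tau_0$ in either direction, characteristics starting in $\overline\Omega$ stay in $\operatorname{int}\mathcal O_0$ and those starting in $\mathcal O_0$ stay in $\operatorname{int}\mathcal O_1$.

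Divide $[0,t_*]$ into the least possible number of \emph{slabs} of equal length $\tau$ subject to
\begin{equation}\label{eq:tau}
\tau\le\tau_0\ \text{ in the analytic case},\qquad \tau\le\min(\tau_0,h^{1/r})\ \text{ in the $C^r$ case}.
\end{equation}
Then $h^{k+1}/\tau\le C\epsilon_h$.

Fix a slab $I=[t_0,t_0+\tau]$ and a macro element $M$, and use the notation of Section 3.1 for $\mathcal P_M$. Let $X(t;z)$ be the characteristic with $X(t_0;z)=z\in\mathcal O_0$, and put $\beta(t;z)=b(X(t;z),t)$. Lemma \ref{lem:ode} applies to these paths, uniformly in $z$ and in the slab. In the analytic case, they form an analytic family on each of a fixed number of slabs. In the $C^r$ case, they are within $C\tau^r\le Ch$ of their Taylor polynomials of degree $r-1$, and polynomials with coefficients in a fixed box form an analytic family.

For $|\alpha|=k+1$, let $\eta_\alpha$ be $y^\alpha$ minus its cellwise $L^2$ projection onto $\mathbb P_k$. A translation changes $y^\alpha$ by an element of $\mathbb P_k$, so $\eta_\alpha$ is periodic and $\eta_\alpha\in\V^+$. Define $\hat\chi_\alpha(t;z)\in\V$ by
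\[
h\,\partial_t\hat\chi_\alpha+B_{\beta(t;z)}\hat\chi_\alpha=B_{\beta(t;z)}\eta_\alpha,\qquad\hat\chi_\alpha(t_0;z)=0,
\]
and set $\chi_\alpha(x,t)=\hat\chi_\alpha(t;z)$ for $x=X(t;z)$. With $E_\alpha=\eta_\alpha-\chi_\alpha$, this means
\begin{equation}\label{eq:cell}
h\,DE_\alpha+B_{b(x,t)}E_\alpha=0 .
\end{equation}
Here $D$ acts on $(x,t)$, and $B$ acts on $y$.

\begin{lemma}\label{lem:chi}
The $\V$-valued function $\chi_\alpha$ is Lipschitz on $\overline\Omega\times I$, and
\begin{equation}\label{eq:chi}
|\chi_\alpha|\le C,\qquad\sum_{i,j}|b\cdot n_j|\,|Q_j\partial_{x_i}\chi_\alpha|\le C,\qquad h\int_I\int_\Omega|\nabla_x\chi_\alpha|^2\le C .
\end{equation}
\end{lemma}
\begin{proof}
The first bound follows from \eqref{eq:alg2} with $\gamma=0$ and from \eqref{eq:ode1}. The difference quotient $Y=(\hat\chi_\alpha(\cdot;z')-\hat\chi_\alpha(\cdot;z))/|z'-z|$ solves \eqref{eq:ode} for the path $\beta(\cdot;z)$, with
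\[
F=\frac{B_{\beta(t;z')}-B_{\beta(t;z)}}{|z'-z|}\big(\eta_\alpha-\hat\chi_\alpha(t;z')\big).
\]
Since $|F|\le C$, we have $|Y|\le C/h$, so $\chi_\alpha$ is Lipschitz. Also \eqref{eq:ode2} gives $|NY|\le C$. The flow and its inverse have bounded derivatives, so the second bound follows.

By \eqref{eq:alg2}, $F=NG$ with
\[
|G|\le C\sum_j\frac{|(\beta(t;z')-\beta(t;z))\cdot n_j|}{|z'-z|\,(|\beta(t;z)\cdot n_j|+h)} .
\]
Apply \eqref{eq:ode1} with $q=2$, let $z'\to z$ along the coordinate directions, and integrate in $z$. This gives
\[
h\int_I\int_\Omega|\nabla_x\chi_\alpha|^2\le C\sum_j\int_I\int_{\mathcal O_1}\frac{h|\nabla(b\cdot n_j)|^2}{(|b\cdot n_j|+h)^2}.
\]
We estimate the right side along segments parallel to the axes. Let $\varphi$ be the restriction of $b\cdot n_j$ to such a segment. If $\varphi$ has at most $L$ intervals of monotonicity, then
\begin{equation}\label{eq:mono}
\int\frac{h|\varphi'|^2}{(|\varphi|+h)^2}\le L\max|\varphi'|\int_\R\frac{h\,ds}{(|s|+h)^2}=2L\max|\varphi'| .
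\end{equation}
In the analytic case $L\le C$ by (F), and the third bound follows.

In the $C^r$ case, cut the segment into at most $Ch^{-1/r}$ pieces of length at most $h^{1/r}$. On each piece, a Taylor polynomial $\pi$ of degree $r-1$ satisfies $|\varphi-\pi|\le Ch$ and $|\varphi'-\pi'|\le Ch^{1-1/r}$. Applying \eqref{eq:mono} to each $\pi$, we bound the integral over the segment by $Ch^{-1/r}+Ch^{1-2/r}\le Ch^{-1/r}$. Since $\tau\le h^{1/r}$, the third bound follows again.
\end{proof}

Put $u_\alpha=\partial^\alpha u/\alpha!$. On $M\times I$, with $y=(x-x_M)/h$, define
\[
H=h^{k+1}\sum_{|\alpha|=k+1}u_\alpha(x,t)\,\eta_\alpha(y),\qquad
\Xi=h^{k+1}\sum_{|\alpha|=k+1}u_\alpha(x,t)\,\chi_\alpha(x,t)(y).
\]
Doing this for every macro element defines $H$ and $\Xi$ on $\Omega\times I$. The \emph{corrected projection} on the slab $I$ is
\[
u_I=P_h(u+\Xi).
\]
By Lemma \ref{lem:chi},
\begin{equation}\label{eq:uI}
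u_I(t_0)=P_hu(t_0),\qquad\|u_I-P_hu\|\le Ch^{k+1}\|u\|_{k+2,\infty}\quad\text{on }I .
\end{equation}

\subsection{Supercloseness result}
The next theorem shows that $u_I$ is consistent to order $k+1$.

\begin{theorem}\label{thm:cons}
Let $u\in W^{k+2,\infty}(\Omega_*)$. On each slab $I$ there is a function $\kappa$ with $\int_I\kappa^2\le C$ such that, for almost every $t\in I$ and all $v\in V_h$,
\begin{equation}\label{eq:cons}
|(\partial_t(u-u_I),v)+a_h(u-u_I,v)|\le Ch^{k+1}\kappa(t)\,\|u\|_{k+2,\infty}\tn{v}.
\end{equation}
\end{theorem}
\begin{proof}
We may assume $\|u\|_{k+2,\infty}=1$. Let
\[
\kappa=1+h^{1/2}\sum_M\sum_\alpha\|\nabla_x\chi_\alpha\|_M,
\]
where the corrector on $M$ is the one built from $\mathcal P_M$. Then $\int_I\kappa^2\le C$ by \eqref{eq:chi}. Write
\[
u-u_I=\Psi+\rho+\zeta,\qquad \Psi=H-\Xi,\quad\rho=u-P_hu-H,\quad\zeta=\Xi-P_h\Xi .
\]
For $T\subset M$, let $\Psi^{\rm g}$ be the ghost trace on $\partial T$. It is obtained from the formula for $\Psi$ in $M$ by taking the exterior trace in the variable $y$. Since $u_\alpha$ and $\chi_\alpha$ are continuous in $x$, we have $\Psi^{\rm g}=\Psi^{\rm e}$ except on $\partial M$.

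Because $(\partial_t(u-u_I),v)=-(\partial_t\Xi,v)=(\partial_t\Psi-\partial_tH,v)$, the expression in \eqref{eq:cons} equals $I_1+I_2+I_3+I_4$, where
\begin{align*}
I_1&=(c\Psi-\partial_tH,v)+a_h(\rho,v),\\
I_2&=a_h(\zeta,v),\\
I_3&=\sum_T\Big(\int_T(D\Psi)v+\int_{\partial T}(b\cdot n)_-(\Psi-\Psi^{\rm g})v\Big),\\
I_4&=\sum_M\int_{\partial M}(b\cdot n)_-(\Psi^{\rm g}-\Psi^{\rm e})\,v|_M .
\end{align*}

We begin with $I_1$. Fix a point $x_T\in T$. Since $(I-P_h)(x-x_T)^\alpha=h^{k+1}\eta_\alpha(y)$ on $T$, Taylor's formula gives $|\rho|+h|\nabla\rho|\le Ch^{k+2}$. Also $|\Psi|+|\partial_tH|\le Ch^{k+1}$. By \eqref{eq:primal} and the inverse trace inequality,
\[
|I_1|\le Ch^{k+1}\|v\| .
\]

For $I_2$, expand $\Xi=h^{k+1}\sum_lc_l(x,t)\varphi_l(y)$ in a basis $\{\varphi_l\}$ of $\V$. Subtracting from each $c_l$ its mean over $T$ does not change $\zeta$. The Poincar\'e and trace inequalities therefore give
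\[
\|\zeta\|_T+h^{1/2}\|\zeta\|_{\partial T}\le Ch^{k+2}\sum_l\|\nabla c_l\|_T .
\]
Thus $\|\zeta\|+\|\zeta\|_\partial\le Ch^{k+1}\kappa$, and \eqref{eq:orth} yields
\[
|I_2|\le Ch^{k+1}\kappa\,\tn{v}.
\]

The term $I_3$ is where cancellation occurs. By the chain rule and \eqref{eq:cell},
\[
D\Psi=h^{k+1}\sum_\alpha(Du_\alpha)E_\alpha+h^k\sum_\alpha u_\alpha\big(b\cdot\nabla_yE_\alpha-B_bE_\alpha\big).
\]
The first sum is $\mathcal O(h^{k+1})$. The rest of the contribution of $T$ to $I_3$ is
\begin{equation}\label{eq:frozen}
h^k\sum_\alpha\Big(\int_Tu_\alpha\big(b\cdot\nabla_yE_\alpha-B_bE_\alpha\big)v+h\int_{\partial T}u_\alpha(b\cdot n)_-(E_\alpha-E_\alpha^{\rm e})v\Big).
\end{equation}
Regard $b\cdot\nabla_yE_\alpha$, $B_bE_\alpha$, and $(b\cdot n)_-(E_\alpha-E_\alpha^{\rm e})$ as functions of $x$ whose values are polynomials in $y$ on a cell or a facet. They are bounded, and their $x$-derivatives are bounded independently of $h$. Indeed, when the derivative falls on $b$, we use $|E_\alpha|\le C$. When it falls on $E_\alpha$, we use \eqref{eq:alg1} and the second bound in \eqref{eq:chi}.

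Hence freezing $x$ at $x_T$ in these three functions and in $u_\alpha$ changes \eqref{eq:frozen} by at most $Ch^{k+1}\|v\|_{L^1(T)}$. After freezing, \eqref{eq:frozen} vanishes. This is the definition \eqref{eq:B} of $B_{b(x_T,t)}E_\alpha(x_T,t)$, tested with the periodic function that equals $v(x_M+hy)$ on the cell corresponding to $T$ and vanishes on all cells that are not its lattice translates. Therefore
\[
|I_3|\le Ch^{k+1}\|v\| .
\]

Finally, we treat the interface term $I_4$ by counting elements, as in \cite{GYZ}. We have $|\Psi^{\rm g}-\Psi^{\rm e}|\le Ch^{k+1}$. Let $\mathcal T_h^i$ be the set of elements with a facet in $\Sigma_i$. It has at most $Ch^{1-d}$ members, and on each of them $b_i^2\le Ch\mu$. For $T\in\mathcal T_h^i$,
\[
\int_{\partial T\cap\Sigma_i}|b_i|\,|v|\le\frac Ch\int_T(|b_i|+h)|v|\le Ch^{(d-1)/2}\big(\|\mu^{1/2}v\|_T+\|v\|_T\big).
\]
The Cauchy--Schwarz inequality then gives
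\[
|I_4|\le Ch^{k+1}\sum_i\Big(\sum_{T\in\mathcal T_h^i}h^{d-1}\Big)^{1/2}\tn{v}\le Ch^{k+1}\tn{v}.
\]
Adding the four bounds proves \eqref{eq:cons}.
\end{proof}

\begin{remark}
Counting alone gives only $|I_4|\le Ch^{k+1/2}\|v\|$. The remaining half order comes from the factor $b\cdot n$ in $I_4$ and from the term $\|\mu^{1/2}v\|$ in the norm.
\end{remark}

\begin{theorem}\label{thm:close}
Let $u\in W^{k+2,\infty}(\Omega_*)$ solve \eqref{eq:model}, and let $u_h$ solve \eqref{eq:dg}. On each slab $I=[t_0,t_0+\tau]$, the difference $\theta=u_h-u_I$ satisfies
\begin{equation}\label{eq:close}
\|\theta(t)\|_\omega^2+\frac14\int_{t_0}^t\tn{\theta}^2\le e^{C\tau}\Big(\|\theta(t_0)\|_\omega^2+Ch^{2k+2}\|u\|_{k+2,\infty}^2\Big),\qquad t\in I .
\end{equation}
\end{theorem}
\begin{proof}
Since $u$ and $u_h$ both satisfy \eqref{eq:dg},
\[
(\partial_t\theta,v)+a_h(\theta,v)=(\partial_t(u-u_I),v)+a_h(u-u_I,v),\qquad\forall v\in V_h .
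\]
Take $v=P_h(\omega\theta)$. Lemma \ref{lem:stab}, Theorem \ref{thm:cons}, and Young's inequality give
\[
\frac{d}{dt}\|\theta\|_\omega^2+\frac14\tn{\theta}^2\le C\|\theta\|_\omega^2+Ch^{2k+2}\kappa^2\|u\|_{k+2,\infty}^2 .
\]
Gronwall's lemma completes the proof.
\end{proof}

\subsection{Optimal convergence result}
We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $\mathcal T_h$ be piecewise periodic, let $k\ge0$, and let $u\in W^{k+2,\infty}(\Omega_*)$ solve \eqref{eq:model}. If $b$ is real analytic near $\overline{\Omega_*}$, then the DG solution satisfies
\begin{equation}\label{eq:main}
\max_{0\le t\le t_*}\|u(t)-u_h(t)\|\le C\big(\|u_0-u_h(0)\|+h^{k+1}\|u\|_{k+2,\infty}\big).
\end{equation}
If $b$ is of class $C^r$ near $\overline{\Omega_*}$, then \eqref{eq:main} holds with $h^{k+1-1/r}$ in place of $h^{k+1}$.
\end{theorem}
\begin{proof}
Let $\delta(t)=\|u_h(t)-P_hu(t)\|_\omega$. The weight $\omega$ does not depend on the slab, so $\delta$ is continuous on $[0,t_*]$. On a slab starting at $t_0$, \eqref{eq:uI} and \eqref{eq:close} give
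\[
\delta(t)\le e^{C\tau}\big(\delta(t_0)+Ch^{k+1}\|u\|_{k+2,\infty}\big).
\]
There are $t_*/\tau$ slabs, so $\delta(t)\le C\big(\delta(0)+\tau^{-1}h^{k+1}\|u\|_{k+2,\infty}\big)$ on $[0,t_*]$. It remains to use $h^{k+1}/\tau\le C\epsilon_h$, $1\le\omega\le C$, and $\|u-P_hu\|\le Ch^{k+1}\|u\|_{k+2,\infty}$.
\end{proof}

\begin{remark}
The order in \eqref{eq:main} is that of best approximation, so it cannot be improved. The estimate covers constant velocities in any direction, rotations, and all polynomial or trigonometric velocity fields. For $b\in C^\infty$ we obtain order $k+1-\varepsilon$ for every $\varepsilon>0$. Some hypothesis on the mesh is necessary, as the examples in \cite{Pe,Ri2} show.
\end{remark}

\section{Applications}
We give two consequences of Theorem \ref{thm:main}. The meshes are piecewise periodic throughout.

\subsection{Steady transport}
This is the setting of \cite{RH,LR,JP}.

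\begin{theorem}\label{thm:steady}
Let $b$ and $c$ be independent of time, with $c-\frac12\dv b\ge c_0>0$. Let $u\in W^{k+2,\infty}(\Omega)$ be a steady solution of \eqref{eq:model}, and let $u_h\in V_h$ be the steady solution of \eqref{eq:dg}. Then, with $\epsilon_h$ as in \eqref{eq:eps},
\[
\|u-u_h\|\le C\epsilon_h\|u\|_{W^{k+2,\infty}(\Omega)} .
\]
\end{theorem}
\begin{proof}
By \eqref{eq:energy}, $a_h(v,v)\ge c_0\|v\|^2$, so $u_h$ exists and is unique. Let $w_h(t)$ solve \eqref{eq:dg} with $w_h(0)=P_hu$. The same inequality gives
\[
\|w_h(1)-u_h\|\le e^{-c_0}\|P_hu-u_h\|\le e^{-c_0}\|u-u_h\| .
\]
Hence $(1-e^{-c_0})\|u-u_h\|\le\|u-w_h(1)\|$, and Theorem \ref{thm:main} applies.
\end{proof}

\subsection{Nonlinear conservation laws}
Let $u$ be a smooth solution of $\partial_tu+\dv\mathbf f(u)=0$ near $\overline{\Omega_*}$. The DG method, with $u_h(0)=P_hu_0$, reads
\begin{equation}\label{eq:nl}
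(\partial_tu_h,v)+\sum_T\Big(\int_{\partial T}\hat f_n(u_h,u_h^{\rm e})v-\int_T\mathbf f(u_h)\cdot\nabla v\Big)=0,\qquad\forall v\in V_h .
\end{equation}
In \eqref{eq:nl}, the exterior value on $\partial\Omega$ is the trace of $u$. We assume that $\hat f_n$ is locally Lipschitz and agrees with the upwind flux to first order. That is, for bounded arguments and $s=\mathbf f'(w)\cdot n$,
\begin{equation}\label{eq:flux}
\big|\hat f_n(w+p,w+q)-\mathbf f(w)\cdot n-s_+p+s_-q\big|\le C(p^2+q^2).
\end{equation}
The Godunov, Engquist--Osher, and local Lax--Friedrichs fluxes satisfy \eqref{eq:flux}. Each reduces to the upwind flux when $\mathbf f$ is affine, and each changes by $\mathcal O(p^2+q^2)$ when $\mathbf f$ is replaced by its linearization at $w$.

\begin{theorem}\label{thm:nl}
Let $k>d/2$ and assume \eqref{eq:flux}. If $\mathbf f$ and $u$ are real analytic, then for small $h$ the solution of \eqref{eq:nl} exists on $[0,t_*]$ and
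\[
\max_{0\le t\le t_*}\|u(t)-u_h(t)\|\le C(u)\,h^{k+1}.
\]
If $\mathbf f$ and $u$ are of class $C^\infty$, the bound is $C(u,\varepsilon)h^{k+1-\varepsilon}$ for every $\varepsilon>0$.
\end{theorem}
\begin{proof}
In this proof $C$ may depend on $u$. Take $b=\mathbf f'(u)$ and $c=\dv b$. In the $C^\infty$ case, choose $r$ with $1/r<\min(\varepsilon,k-d/2)$. In both cases $h^{-1-d/2}\epsilon_h\to0$.

Let $w_h$ solve the linear scheme \eqref{eq:dg} with $f=Du+cu$, $g=u$, and $w_h(0)=P_hu_0$. By Theorem \ref{thm:main}, $\|u-w_h\|\le C\epsilon_h$. Put $\theta=u_h-w_h$ and $e=u_h-u$. As long as $\|\theta\|\le\epsilon_h$, inverse inequalities applied to $u_h-P_hu$ give
\[
\|e\|+h^{1/2}\|e\|_\partial+h^{d/2}\|e\|_{L^\infty}\le C\epsilon_h .
\]
For our choice of $c$,
\[
a_h(e,v)=\sum_T\Big(\int_{\partial T}\big((b\cdot n)_+e-(b\cdot n)_-e^{\rm e}\big)v-\int_Te\,b\cdot\nabla v\Big).
\]
Subtract from \eqref{eq:nl} the same identity for $u$. Then \eqref{eq:flux}, Taylor's formula, and inverse inequalities yield
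\[
|(\partial_te,v)+a_h(e,v)|\le Ch^{-1}\|e\|_{L^\infty}\big(\|e\|+h^{1/2}\|e\|_\partial\big)\|v\|\le Ch^{-1-d/2}\epsilon_h^2\|v\| .
\]
By the definition of $w_h$, we may replace $e$ by $\theta$ on the left. Taking $v=\theta$ and using \eqref{eq:energy} and Gronwall's lemma, we obtain $\|\theta\|\le Ch^{-1-d/2}\epsilon_h^2$. This is at most $\epsilon_h/2$ for small $h$. By continuation, $u_h$ exists on $[0,t_*]$ and $\|\theta\|\le\epsilon_h$ there.
\end{proof}

\begin{remark}
In two and three dimensions, Theorem \ref{thm:nl} covers all $k\ge2$. No sign condition on $\mathbf f'(u)\cdot n$ is needed.
\end{remark}

\section{Conclusion}
We have shown that the upwind DG method attains the optimal order $k+1$ on uniformly refined meshes, in any dimension and for any analytic velocity. The proof separates the periodic parts of the mesh from the thin layers between them. A corrector transported along characteristics cancels the leading error on the periodic parts, and the layers are handled by counting elements in a weighted norm. For velocities of class $C^r$ we lose a factor $h^{-1/r}$, and we do not know whether any loss is necessary. Time discretization, hyperbolic systems, and nonlinear problems with $k\le d/2$ are not treated here.

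\end{document}
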